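\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\mfd}{\mathsf{mfd}}
\newcommand{\mfdr}{\mathsf{mfd}_{\mathbb{R}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Spl}{\mathsf{Split}}
\newcommand{\Mat}{\mathsf{Mat}}

\begin{document}

\title{Polynomial Inapproximability and Approximation of\\ Minimum Flow Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximability of Minimum Flow Decomposition}
\institute{}
\maketitle

\begin{abstract}
Minimum flow decomposition (MFD) asks to write a flow on a directed acyclic graph (DAG) as a sum of the fewest weighted paths. It is a standard model for assembling RNA transcripts and viral strains, and for routing in networks. Since it is NP-hard, practical tools either settle for a small decomposition, or report only \emph{safe} paths, which occur in every solution. How close to the minimum an efficient algorithm can get has remained open.

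So far, the best lower bound was the APX-hardness of Hartman et al.\ [INFOCOM 2012], which leaves room for a constant ratio. Logarithmic ratios are known for special DAGs and for negative weights [C\'aceres et al., TALG 2024]. For general DAGs with $m$ edges, no ratio $m^{1-\varepsilon}$ was known.

We show that the best possible ratio is polynomial, with an exponent strictly between $0$ and $1$. Our main result is that MFD is NP-hard to approximate within $m^{1/60}$, with integer or real path weights, even if no flow value exceeds $m$. The reduction is deterministic and does not use the PCP theorem. We complement it with an $O(m^{7/8})$-approximation, whose ratio improves to $O(\sqrt{m\log m})$ for polynomially bounded flows. The hardness has two further consequences. Unless $\mathsf{P}=\mathsf{NP}$, an efficient algorithm that is safe for minimum decompositions must miss paths that occur in every $m^{1/60}$-approximate decomposition. Also, the minimum Birkhoff--von Neumann decomposition of an $n\times n$ matrix is NP-hard to approximate within $n^{1/60}$.
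\end{abstract}

\section{Introduction}

A flow on a DAG with $m$ edges is a sum of at most $m$ weighted source-to-sink paths~\cite{AMO93}. Often far fewer paths suffice, and the \emph{minimum flow decomposition} (MFD) problem asks for the smallest number. In a communication network each path is a route to be maintained, so few paths mean a small overhead~\cite{VCCM08,HHKRS12,MSMY15}. In the assembly of RNA transcripts~\cite{Pertea15,SK19} or viral strains~\cite{BSS20}, each path is a sequence, its weight is an abundance, and a minimum decomposition is the most parsimonious explanation of the data.

MFD is strongly NP-hard~\cite{VCCM08}. It can be solved exactly by a fixed-parameter algorithm~\cite{Kloster18} or by integer programming~\cite{DWMT22}. However, many tools rely on heuristics such as \emph{greedy-width}~\cite{VCCM08}, which always removes a heaviest path. This raises the question of whether any efficient method is guaranteed to stay close to the minimum.

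\subsection{Approximating Minimum Flow Decompositions}

Hartman et al.~\cite{HHKRS12} proved that MFD is NP-hard to approximate within $1+\varepsilon$ for some fixed $\varepsilon>0$. To our knowledge, this is still the best lower bound. They also showed that all but an $\varepsilon$ fraction of the flow can be decomposed using $O(1/\varepsilon^2)$ times the optimal number of paths. For the entire flow $f$, Mumey et al.~\cite{MSMY15} obtained the ratio $\lambda^{\log\|f\|}\log\|f\|$, where $\lambda$ is the length of a longest path and $\|f\|$ is the largest flow on an edge. In the worst case, this does not improve on the trivial ratio $m$.

Later progress concerned particular algorithms and particular graphs. C\'aceres et al.~\cite{Caceres24} showed that greedy-width can lose a factor $\Omega(m/\log m)$. They gave ratios logarithmic in the flow values for \emph{width-stable} DAGs, and for the variant allowing negative weights. Grigorjew et al.~\cite{GJMT24} improved the former ratio, and found small decompositions on DAGs of small \emph{parallel-width}. For general DAGs, every answer between a constant and a nearly linear ratio remained possible.

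\subsection{Safety for Minimum Flow Decompositions}

A flow may have many decompositions, of which only one is the biological truth. Khan et al.~\cite{Khan22} therefore studied the paths that occur as a subpath in \emph{all} decompositions, and characterized these safe paths by a local quantity, the excess flow. They dropped the minimality criterion partly because they expected safety for minimum decompositions to be intractable. Dias et al.~\cite{Dias23} confirmed this by a Turing reduction from \textsc{Unique 3SAT}. They also found experimentally that minimality gives considerably longer safe paths.

This suggests a compromise. An algorithm could remain safe for minimum decompositions, but be required to report only the paths that cannot be avoided without using far more paths than necessary. Hardness of the exact problem does not rule out such an algorithm.

\subsection{Our Results}

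Throughout, path weights are positive. Our results are the following.

\begin{enumerate}
\item \textbf{Polynomial hardness of approximation.} Our main theorem excludes constant, polylogarithmic, and even $m^{o(1)}$ ratios.

\begin{restatable}{theorem}{hardness}\label{thm:hard}
Unless $\mathsf{P}=\mathsf{NP}$, MFD cannot be approximated in polynomial time within $m^{1/60}$, nor within $k^{1/30}$, where $k$ is the optimum. This holds for both integer and real path weights, even on simple DAGs with integer flows satisfying $\|f\|\le m$.
\end{restatable}

On the same inputs, the variant with negative weights has an $O(\log m)$-approximation~\cite{Caceres24}. Thus the hardness is caused by the positivity of the weights.

The proof has two steps. First, we construct a hard selection problem whose negative instances cannot be approximately satisfied even by an average of polynomially many selections (Section~\ref{sec:selection}). This is in the spirit of the Baby PCP theorem of Barto and Kozik~\cite{BK22}, which concerns lists of constant size and a different notion of consistency. Like the recent PCP-free reductions for the closest vector problem~\cite{OpenAI26,Gao26}, we obtain a polynomial gap by evaluating low-degree polynomials. Second, we force the heavy paths of any small decomposition to form such an average (Section~\ref{sec:flow}). Itai~\cite{Itai78} showed that two commodities can express linear constraints. We have only one commodity, and the main difficulty is to make paths of different weights behave as different commodities.

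\item \textbf{A polynomial improvement over the trivial ratio.} The exponent in Theorem~\ref{thm:hard} cannot be brought close to $1$, since the number of paths can be kept polynomial in the optimum.

\begin{restatable}{theorem}{approximation}\label{thm:apx}
Given an integer flow $f$ on a DAG, a decomposition with integer weights and $O(\min\{k^2(1+\log\|f\|),\,k^8\})$ paths can be computed in polynomial time, where $k$ is the optimum for real weights. Hence, MFD can be approximated within $O\bigl(\min\{\sqrt{m(1+\log\|f\|)},\,m^{7/8}\}\bigr)$.
\end{restatable}

\item \textbf{Consequences for safety and for matrix decompositions.} We say that a path is \emph{safe up to factor $\alpha$} if it occurs as a subpath in every integer decomposition having at most $\alpha$ times the minimum number of paths. The compromise described above is impossible even for polynomially large $\alpha$.

\begin{restatable}{theorem}{safety}\label{thm:safe}
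Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm accepts every path that is safe up to factor $m^{1/60}$, and rejects every path that is not safe for minimum integer decompositions.
\end{restatable}

Finally, we consider writing a doubly stochastic matrix as a convex combination of the fewest permutation matrices. This \emph{minimum Birkhoff--von Neumann decomposition} problem was proved NP-hard by Dufoss\'e and U\c{c}ar~\cite{DU16}. Its approximation was studied by Kulkarni et al.~\cite{KLS17} when the optimum is a constant.

\begin{restatable}{theorem}{birkhoff}\label{thm:bvn}
The minimum Birkhoff--von Neumann decomposition of a rational $n\times n$ doubly stochastic matrix is NP-hard to approximate within $n^{1/60}$.
\end{restatable}
\end{enumerate}

\section{Preliminaries and Notations}

Let $G=(V,E)$ be a DAG with $m$ edges, a unique source $s$ and a unique sink $t$. We allow parallel edges. Subdividing every edge removes them, doubles $m$, and does not change the decompositions. A \emph{flow} assigns nonnegative values to the edges, so that the incoming and outgoing totals agree at each vertex other than $s$ and $t$. Its \emph{value} $|f|$ is the total leaving $s$, and $\|f\|=\max_e f(e)$. Input flows are positive integers written in binary. Logarithms are in base $2$.

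We identify an $s$-$t$ path with its indicator vector. A \emph{decomposition} of $f$ of size $K$ is a representation $f=\sum_{i=1}^K w_iP_i$ by $s$-$t$ paths $P_i$, not necessarily distinct, with weights $w_i>0$. The minimum size is denoted by $\mfd(f)$ for integer weights and by $\mfdr(f)$ for real weights, so $\mfdr(f)\le\mfd(f)$. We use three elementary facts.

\begin{enumerate}[(F1)]
\item The flow through any edge or vertex is at most $|f|$, since a path in a DAG visits it at most once.
\item If all values of $f$ are multiples of an integer $w\ge1$, then repeatedly removing a path with its bottleneck weight gives an integer decomposition of size at most $\min\{m,|f|/w\}$.
\item A real decomposition of an integer flow into $K$ paths gives an integer one of size at most $2K$. Indeed, rounding the weights down leaves an integer flow of value less than $K$, to which (F2) applies.
\end{enumerate}

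\section{Hardness of Selection with Few Choices}\label{sec:selection}

We begin with the intermediate problem that will later be encoded in a flow.

\begin{definition}[Selections and mixtures]
A \emph{selection instance} consists of disjoint nonempty \emph{blocks} $\Sigma_1,\dots,\Sigma_b$ of \emph{labels}, and of $R\ge1$ nonempty sets of labels $S_1,\dots,S_R$, called \emph{conflict sets}. Its \emph{size} is $N=\sum_i|\Sigma_i|+\sum_c|S_c|$.

A \emph{selection} $\sigma$ contains exactly one label $\sigma(\Sigma_i)$ of each block. It is \emph{valid} if $|\sigma\cap S_c|\le1$ for all $c$. A \emph{$(C,\eta)$-mixture} is a probability distribution on at most $C$ selections such that $\E\,|\sigma\cap S_c|\le1+\eta$ for all $c$.
\end{definition}

The selections in a mixture need not be valid, and without the bound $C$ one could search for a mixture by linear programming. We show that the bound makes the problem hard, even when $C$ is a fixed power of $N$.

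We reduce from the NP-complete \textsc{Exact Cover} problem~\cite{Karp72}: given sets $U_1,\dots,U_\nu\subseteq\{0,\dots,r-1\}$, decide if some of them partition the ground set. By adding empty sets, we may assume that $\nu\ge r$, and that $\nu$ is a power of two larger than any given constant.

\begin{lemma}\label{lem:selection}
Given an \textsc{Exact Cover} instance and an integer $C\ge2$, let $\eta=1/(3\nu^2C)$. In time polynomial in $\nu$ and $C$, one can build a selection instance of size $N=O(\nu^{13}C^{12})$ such that:
\begin{enumerate}[(a)]
\item if there is an exact cover, then there is a valid selection;
\item if there is a $(C,\eta)$-mixture, then there is an exact cover.
\end{enumerate}
\end{lemma}

\subsection{Construction}

Choose a prime $q$ with $2\nu^2C^2\le q\le4\nu^2C^2$, and let $\F=\F_q$. Consider the following polynomials over $\F$, all of degree less than $\nu$:
\[
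a_i(z)=\sum_{j\in U_i}z^j\quad(1\le i\le\nu),\qquad a_*(z)=\sum_{j=0}^{r-1}z^j .
\]
Since $q>\nu$, a subfamily is an exact cover iff its polynomials sum to $a_*$.

We compute this sum along a complete binary tree with leaves $1,\dots,\nu$. The children of an internal node $x$ are denoted by $x0$ and $x1$. An \emph{$x$-sum} is a polynomial $\sum_{i\in J}a_i$, where $J$ is a set of leaves in the subtree of $x$. A subfamily determines an $x$-sum $p_x$ at every node. A block cannot have a label for each possible $p_x$, so the labels record only values at one or two points. For all $z,z'\in\F$, possibly equal, we create the following blocks, each with its own copy of the stated labels.

\begin{itemize}
\item For each node $x$, the block $\Val(x,z,z')$ has label set $\F^2$, and its intended label is $(p_x(z),p_x(z'))$. There are two exceptions. At a leaf $i$ the label set is $\{(0,0),(a_i(z),a_i(z'))\}$, and at the root it is $\{(a_*(z),a_*(z'))\}$.
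\item For each internal node $x$, the block $\Spl(x,z)$ has label set $\F^2$, and its intended label is $(p_{x0}(z),p_{x1}(z))$.
\item For each internal node $x$, the block $\Mat(x,z,z')$ has label set $\F^{2\times2}$, and its intended label is
\[
\begin{pmatrix}p_{x0}(z)&p_{x0}(z')\\ p_{x1}(z)&p_{x1}(z')\end{pmatrix}.
\]
\end{itemize}

Each block $\Sigma=\Mat(x,z,z')$ is \emph{tied} to five blocks $\Sigma'$ by maps $\varphi:\Sigma\to\F^2$, as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\varphi$ & first row & second row & sum of the rows & first column & second column\\ \hline
$\Sigma'$ & $\Val(x0,z,z')$ & $\Val(x1,z,z')$ & $\Val(x,z,z')$ & $\Spl(x,z)$ & $\Spl(x,z')$\\ \hline
\end{tabular}
\end{center}
For each tie and each $y\in\F^2$, we create the conflict set
\begin{equation}\label{eq:conflict}
\{a\in\Sigma:\varphi(a)=y\}\ \cup\ (\Sigma'\setminus\{y\}).
\end{equation}
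It has between $q^2$ and $2q^2$ labels. There are $O(\nu q^4)$ conflict sets, and $O(\nu q^2)$ blocks of at most $q^4$ labels each. Hence $N=O(\nu q^6)=O(\nu^{13}C^{12})$.

Given an exact cover, select all the intended labels. Every tie then satisfies $\varphi(\sigma(\Sigma))=\sigma(\Sigma')$, so $\sigma$ meets each set~\eqref{eq:conflict} exactly once. This proves part~(a) of Lemma~\ref{lem:selection}.

\subsection{Recovering an Exact Cover}

Fix a $(C,\eta)$-mixture, and let $\delta=C\eta=1/(3\nu^2)$. The constraint for the set~\eqref{eq:conflict} reads
\[
\Pr[\varphi(\sigma(\Sigma))=y]-\Pr[\sigma(\Sigma')=y]\le\eta .
\]
The left side is positive for at most $C$ values of $y$. Thus the two distributions have total variation distance at most $\delta$. That is, every tie satisfies
\begin{equation}\label{eq:tie}
\bigl|\Pr[\varphi(\sigma(\Sigma))\in Y]-\Pr[\sigma(\Sigma')\in Y]\bigr|\le\delta\qquad\text{for all }Y\subseteq\F^2 .
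\end{equation}

We now recover a short list of $x$-sums at every node, from the leaves upwards. The lists of two children could combine in $C^2$ ways. However, one point that distinguishes the members of each list identifies the combinations in use, and at most $C$ labels are selected at that point. So the lists do not grow.

\begin{lemma}\label{lem:lists}
For every node $x$ of height $h$, there are a set $L_x$ of at most $C$ $x$-sums and a set $Z_x\subseteq\F$ such that:
\begin{enumerate}[(i)]
\item $|\F\setminus Z_x|\le(2^{h+1}-1)\,\nu C^2/2$;
\item distinct members of $L_x$ take distinct values at every point of $Z_x$;
\item for all $z,z'\in Z_x$, the label selected in $\Val(x,z,z')$ lies outside $\{(p(z),p(z')):p\in L_x\}$ with probability at most $\varepsilon_h=\frac83(4^h-1)\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. For a leaf $i$, take $L_i=\{0,a_i\}$, and obtain $Z_i$ from $\F$ by removing the roots of $a_i$ if $a_i\neq0$.

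Let $x$ be internal, and let $Z=Z_{x0}\cap Z_{x1}$. By~(i), $Z$ misses fewer than $\nu^2C^2<q$ points, so we can fix some $z_0\in Z$. Let $\mathcal{Q}$ consist of the pairs $(p_0,p_1)\in L_{x0}\times L_{x1}$ for which $(p_0(z_0),p_1(z_0))$ is selected in $\Spl(x,z_0)$ with positive probability. By~(ii), different pairs give different labels, so $|\mathcal{Q}|\le C$. Define
\[
L_x=\{p_0+p_1:(p_0,p_1)\in\mathcal{Q}\},\qquad
\mathcal{Q}(z)=\{(p_0(z),p_1(z)):(p_0,p_1)\in\mathcal{Q}\}.
\]
Obtain $Z_x$ from $Z$ by removing the points at which two distinct members of $L_x$ agree. There are at most $\nu C^2/2$ of them, so (i) and (ii) hold.

It remains to prove~(iii). For $z,z'\in Z$, say that the matrix selected in $\Mat(x,z,z')$ is \emph{explained} by $(p_0,p_1)\in L_{x0}\times L_{x1}$ if its rows are $(p_0(z),p_0(z'))$ and $(p_1(z),p_1(z'))$. By~(iii) for the children and by~\eqref{eq:tie} for the two rows, the matrix has no explanation with probability at most $\rho=2(\varepsilon_{h-1}+\delta)$.

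Fix $z,z'\in Z$, and first consider $\Mat(x,z_0,z)$. By~\eqref{eq:tie}, except with probability $\delta$, its first column is a label that has positive probability in $\Spl(x,z_0)$. If the matrix is also explained, then the explaining pair belongs to $\mathcal{Q}$. Hence, its second column lies outside $\mathcal{Q}(z)$ with probability at most $\delta+\rho$.

This column and the first column of $\Mat(x,z,z')$ are both tied to $\Spl(x,z)$. Applying~\eqref{eq:tie} twice, the first column of $\Mat(x,z,z')$ lies outside $\mathcal{Q}(z)$ with probability at most $3\delta+\rho$. Suppose that it lies in $\mathcal{Q}(z)$, and that this matrix is explained by $(p_0,p_1)$. Then $(p_0,p_1)$ agrees at $z$ with a pair in $\mathcal{Q}$, and by~(ii) for the children it equals that pair. The sum of the rows is therefore $(p(z),p(z'))$ for $p=p_0+p_1\in L_x$.

This conclusion fails with probability at most $3\delta+2\rho$. Using~\eqref{eq:tie} for the sum of the rows, the probability in~(iii) is at most $4\delta+2\rho=4\varepsilon_{h-1}+8\delta=\varepsilon_h$.\qed
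\end{proof}

At the root $x$ we have $2^h=\nu$, so $\varepsilon_h<\frac83\nu^2\delta<1$. The only label of $\Val(x,z,z)$ is $(a_*(z),a_*(z))$. Hence, at each $z\in Z_x$ some member of $L_x$ agrees with $a_*$. Since $|Z_x|>\nu^2C^2$ and $|L_x|\le C$, one member agrees with $a_*$ at more than $\nu$ points, and thus equals $a_*$. This member is an $x$-sum, so it gives an exact cover. This completes the proof of Lemma~\ref{lem:selection}.

\section{Hardness of Minimum Flow Decomposition}\label{sec:flow}

We now encode a selection instance in a flow, using paths of three weights $1\ll T\ll W$. A path of weight $W$ makes a selection. For each conflict set it crosses one edge, called a \emph{gate}, per selected label of that set. Paths of weight $1$ enforce the conflict set by filling all of its gates but one. Paths of weight $T$ fill everything else, entering and leaving through \emph{slack} edges.

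A decomposition could cheat by sending paths of weight $1$ through the slack edges, and no flow value can forbid this. We therefore arrange many copies of the instance in a row, and let each slack edge leaving a copy jump $T$ copies ahead. A path can then cheat in only one out of $T$ copies, so cheating in most copies requires many paths.

\begin{lemma}\label{lem:flow}
Given a selection instance of size $N$, and positive integers $C$ and $1/\eta$, let
\[
T=3CN/\eta,\qquad W=3CT/\eta,\qquad M=NW .
\]
In time polynomial in $M$, one can build a DAG with $M\le m=O(M^2)$ edges and an integer flow $f$ with $\|f\|=W$ and $|f|=O(M^2)$ such that:
\begin{enumerate}[(a)]
\item if there is a valid selection, then $\mfd(f)\le7M$;
\item if $\mfdr(f)\le CM/2$, then there is a $(C,\eta)$-mixture.
\end{enumerate}
\end{lemma}

\subsection{Construction}

Note that $T$ divides $W$ and $M$. The graph has $M$ identical \emph{copies}, numbered $1,\dots,M$, and three kinds of edges.

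\paragraph{Wide edges, of flow $W$.}
Each copy has vertices $y_0,\dots,y_b$, a vertex $u_c$ for each conflict set $S_c$, and a vertex $v$. It has an \emph{entry edge} $(s,y_0)$ and an \emph{exit edge} $(y_b,t)$.

For each label $a\in\Sigma_i$ lying in $d(a)$ conflict sets, the copy has a path of $2d(a)+1$ edges from $y_{i-1}$ to $y_i$ with new internal vertices, called the \emph{track} of $a$. The edges in positions $2,4,\dots,2d(a)$ of the track are its \emph{gates}, one gate $e_{a,c}$ for each $c$ with $a\in S_c$. Thus no two gates share a vertex, and no gate touches any $y_i$. For each gate $e_{a,c}$, we add an edge from $u_c$ to its tail and an edge from its head to $v$. All the edges described so far are wide.

\paragraph{Unit edges, of flow $1$.}
Let $D=\sum_c(|S_c|-1)$. In each copy, $u_c$ receives $(|S_c|-1)W$ parallel unit edges from the vertex $v$ of the previous copy. In the first copy these edges come from $s$. The vertex $v$ of the last copy sends $DW$ parallel unit edges to $t$.

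\paragraph{Slack edges, of flow $T$.}
We use \emph{hubs} $g_1,\dots,g_{M+T}$. We set $g_\tau=s$ for $\tau\le T$ and $g_\tau=t$ for $\tau>M$. The other hubs are new vertices, belonging to no copy. For a vertex $x$ of copy $\tau$, let $\mathrm{in}(x)$ and $\mathrm{out}(x)$ be its incoming and outgoing flow on wide and unit edges. Both are multiples of $W$. We add $\mathrm{out}(x)/T$ parallel slack edges from $g_\tau$ to $x$, and $\mathrm{in}(x)/T$ parallel slack edges from $x$ to $g_{\tau+T}$.

\medskip
The graph is acyclic. To see this, order the copies by their numbers, place each new hub $g_\tau$ just before copy $\tau$, and inside a copy list first the vertices $u_c$, then the tracks block by block, and then $v$.

Every vertex $x$ of a copy receives and sends $\mathrm{in}(x)+\mathrm{out}(x)$ in total. A copy has $\sum_i|\Sigma_i|+4\sum_c|S_c|$ wide edges with both ends inside it. So the sums of $\mathrm{in}(x)$ and of $\mathrm{out}(x)$ over a copy both equal $AW$, where
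\[
A=\sum_i|\Sigma_i|+4\sum_c|S_c|+1+D\le5N .
\]
Hence each new hub receives and sends $AW$, and $f$ is a flow. The edges leaving $s$ are the entry edges, the unit edges of the first copy, and the slack edges into the first $T$ copies. This gives
\begin{equation}\label{eq:value}
|f|=MW+DW+TAW=O(M^2).
\end{equation}
Each copy is incident to $O(NW)=O(M)$ edges, so $m=O(M^2)$.

\subsection{Correctness}

\begin{proof}[of Lemma~\ref{lem:flow}]
(a) Let $\sigma$ be valid. For each copy, take one path of weight $W$ along its entry edge, the tracks of the labels in $\sigma$, and its exit edge.

For each $c$, choose $a_c\in S_c$ with $\sigma\cap S_c\subseteq\{a_c\}$. For each $a\in S_c\setminus\{a_c\}$, take $W$ paths of weight $1$ that visit all copies in turn, passing in each through $u_c$, the gate $e_{a,c}$, and $v$. These $DW$ paths can be assigned to the unit edges so that each unit edge is used exactly once. Their gates lie on tracks of unselected labels, so every wide edge now carries either $0$ or $W$.

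Subtract all these paths from $f$. What remains is a nonnegative flow whose values are multiples of $T$, and by~\eqref{eq:value} its value is $TAW$. By (F2) it decomposes into at most $AW$ paths. In total we use at most $M+DW+AW\le M+6NW=7M$ paths.

\medskip
(b) Consider a decomposition with real weights and $K\le CM/2$ paths. Call a path \emph{light} if its weight is at most $1$, and \emph{heavy} if its weight exceeds $T$. A path using a unit edge is light, and a heavy path uses only wide edges. We say that a path \emph{escapes} from copy $\tau$ if it uses a slack edge whose tail is in that copy. Let $K_\tau$ be the number of paths using the entry edge of copy $\tau$, and let $\ell_\tau$ be the total weight of the light paths escaping from copy $\tau$.

A path uses at most one entry edge, so $\sum_\tau K_\tau\le K\le MC/2$. After escaping from copy $\tau$, a path visits only copies numbered at least $\tau+T$. It therefore escapes from at most $M/T$ copies, and
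\[
\sum_\tau\ell_\tau\ \le\ K\cdot\frac MT\ \le\ M\cdot\frac{CNW}{2T}\ =\ \frac M2\cdot\frac{\eta W}{3}.
\]
Thus the average of $K_\tau/C+\ell_\tau/(\eta W/3)$ over the $M$ copies is at most $1$. Fix a copy $\tau$ with
\[
K_\tau\le C\qquad\text{and}\qquad\ell_\tau\le\eta W/3 .
\]
The rest of the proof concerns only this copy.

Let $\mathcal{H}$ be the family of heavy paths using its entry edge, and let $w_P$ denote the weight of $P$. The other paths on this edge have total weight at most $CT=\eta W/3$, so
\begin{equation}\label{eq:heavy}
\sum_{P\in\mathcal{H}}w_P\ge(1-\eta/3)W .
\end{equation}
No wide edge leaves $v$, so a heavy path cannot visit $v$. Each $P\in\mathcal{H}$ therefore follows one entire track of each block, and defines a selection $\sigma_P$. It crosses exactly $|\sigma_P\cap S_c|$ of the gates $e_{a,c}$, $a\in S_c$.

Fix $c$. The paths entering $u_c$ by unit edges are light and have total weight $(|S_c|-1)W$. Apart from slack edges, the edges leaving $u_c$ lead to the tails of the gates $e_{a,c}$, and the only edge leaving such a tail is the gate itself. So each of these paths escapes or crosses one of these gates. Light paths thus put at least $(|S_c|-1)W-\ell_\tau$ on these gates, whose total flow is $|S_c|W$. It follows that
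\begin{equation}\label{eq:load}
\sum_{P\in\mathcal{H}}w_P\,|\sigma_P\cap S_c|\ \le\ W+\ell_\tau\ \le\ (1+\eta/3)W .
\end{equation}

Now choose $P\in\mathcal{H}$ with probability proportional to $w_P$. This gives a distribution on at most $K_\tau\le C$ selections. By \eqref{eq:heavy} and \eqref{eq:load}, and since $\eta\le1$, every $c$ satisfies
\[
\E\,|\sigma_P\cap S_c|\le\frac{1+\eta/3}{1-\eta/3}\le1+\eta .
\]
Hence this distribution is a $(C,\eta)$-mixture.\qed
\end{proof}

Composing the two reductions gives our main result.

\hardness*

\begin{proof}
Apply Lemma~\ref{lem:selection} with $C=\nu^{30}$, and then Lemma~\ref{lem:flow} with the same $C$ and $\eta$. This takes polynomial time, and
\[
M=9C^2N^2/\eta^2=81\nu^4C^4N^2=O(\nu^{30}C^{28})=O(C^{29}).
\]
The resulting flow satisfies
\begin{equation}\label{eq:gap}
\begin{aligned}
\mfdr(f)\le\mfd(f)&\le7M&&\text{if there is an exact cover},\\
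\mfd(f)\ge\mfdr(f)&>CM/2&&\text{otherwise}.
\end{aligned}
\end{equation}
Subdivide all edges to make the graph simple. We have $\|f\|=W\le m=O(C^{58})$. Both $m^{1/60}$ and $(7M)^{1/30}$ are $O(C^{29/30})$, and hence less than $C/14$ for large $\nu$. An algorithm with either ratio would thus return at most $CM/2$ paths iff there is an exact cover.\qed
\end{proof}

\section{Approximation Algorithms}

In this section we are given an integer $k$ such that $\mfdr(f)\le k$. At the end we simply try all values of $k$.

\subsection{Scaling in a Large Base}

We peel off the flow in rounds of increasing weight, using the powers of a base $B$. For $B=2$ this is essentially the parity fixing of Mumey et al.~\cite{MSMY15} (see also~\cite{GJMT24}). The danger is that an early round blocks an edge needed by a heavier path. We avoid it by taking $B=2k$. Then all the flow removed so far fits within a single unit of the next scale.

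\begin{lemma}\label{lem:scale}
Given a nonzero integer flow $f$ and an integer $k\ge\mfdr(f)$, an integer decomposition of size at most $4k^2(1+\log\|f\|)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $B=2k$, $L=\lfloor\log_B\|f\|\rfloor+1$ and $h_0=f$. For $j=1,\dots,L$, let $h_j$ be a flow of maximum value among those that are at most $h_{j-1}$ and are multiples of $B^j$ on every edge. It is $B^j$ times an integer maximum flow for the capacities $\lfloor h_{j-1}(e)/B^j\rfloor$. Note that $h_L=0$.

We prove by induction that $|f-h_j|\le B^{j+1}$. This is clear for $j=0$. For $j\ge1$, take a real decomposition $f=\sum_iw_iP_i$ of size at most $k$, and define
\[
w_i'=B^j\max\{0,\lfloor w_i/B^j\rfloor-1\},\qquad h=\sum_iw_i'P_i .
\]
We always have $0\le w_i-w_i'<2B^j$, and moreover $w_i-w_i'\ge B^j$ whenever $w_i'>0$. If $h(e)>0$, then some path through $e$ has $w'_i>0$. By induction and (F1),
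\[
f(e)-h(e)\ \ge\ B^j\ \ge\ |f-h_{j-1}|\ \ge\ f(e)-h_{j-1}(e).
\]
Thus $h\le h_{j-1}$, and $h$ is a candidate for $h_j$. Hence $|f-h_j|\le|f-h|\le2kB^j=B^{j+1}$.

Finally, $f=\sum_{j=1}^L(h_{j-1}-h_j)$. The $j$th term is a flow of value at most $B^{j+1}$ whose values are multiples of $B^{j-1}$. By (F2) it decomposes into at most $B^2=4k^2$ paths.\qed
\end{proof}

\subsection{Removing the Dependence on the Flow Values}

For very large flow values, we first split $f$ into at most $k$ flows with smaller values, each of which is still a sum of at most $k$ paths. We use two classical algorithms, both running in polynomial time.

\begin{description}
\item[\normalfont\itshape Lattice reduction~\cite{LLL82}:] Given a basis of an integer lattice of rank $d\ge1$, one can find a nonzero lattice vector whose Euclidean length is at most $2^{(d-1)/2}$ times the minimum.
\item[\normalfont\itshape Frank--Tardos decomposition~\cite{FT87}:] Given a nonzero $x\in\mathbb{Q}^d$ and an integer $H\ge2$, one can write $x=\sum_{i=1}^{d'}\lambda_iv_i$ with $d'\le d$, rationals $\lambda_i>0$ and nonzero $v_i\in\mathbb{Z}^d$, so that $\|v_i\|_\infty\le2^{d^2+d}H^d$ for all $i$, and $\lambda_i\|v_i\|_\infty\le\lambda_{i-1}/H$ for $i\ge2$.
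\end{description}

We need the latter in the following form, whose sign argument is also from~\cite{FT87}.

\begin{lemma}\label{lem:ft}
Given a nonzero $x\in\mathbb{Q}^d$ and an integer $H\ge2$, one can write $x$ in polynomial time as a nonnegative rational combination of at most $d$ integer vectors $x_j$, with entries of $O(d^3+d^2\log H)$ bits, such that the following holds. If $\beta\in\mathbb{Z}^d$, $\|\beta\|_1<H$ and $\beta\cdot x\ge0$, then $\beta\cdot x_j\ge0$ for all $j$.
\end{lemma}

\begin{proof}
Take the Frank--Tardos decomposition of $x$. Let $\mu_1=1$, $\mu_i=\mu_{i-1}/(H\|v_i\|_\infty)$, and $x_j=\sum_{i\le j}(\mu_i/\mu_j)v_i$. These are integer vectors of the stated size. The ratios $\theta_i=\lambda_i/\mu_i$ are nonincreasing. With $\theta_{d'+1}=0$, we get the nonnegative combination $x=\sum_j(\theta_j-\theta_{j+1})\mu_jx_j$.

If $\beta\cdot v_i=0$ for all $i$, the last assertion is clear. Otherwise, let $i_0$ be the first index with $\beta\cdot v_{i_0}\ne0$. Then
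\[
\sum_{i>i_0}\lambda_i\,|\beta\cdot v_i|\ \le\ \frac{H-1}{H}\sum_{i>i_0}\lambda_{i-1}\ <\ \lambda_{i_0}\ \le\ \lambda_{i_0}|\beta\cdot v_{i_0}|,
\]
and the same holds with $\mu$ in place of $\lambda$. So $\beta\cdot x$, and $\beta\cdot x_j$ for $j\ge i_0$, all have the sign of $\beta\cdot v_{i_0}$. For $j<i_0$ we have $\beta\cdot x_j=0$.\qed
\end{proof}

Applying this lemma to $f$ itself would give bit lengths depending on $m$. We therefore first reduce the dimension to $k$.

\begin{lemma}\label{lem:split}
Given an input flow $f$ and an integer $k$ with $\mfdr(f)\le k\le m$, one can write $f$ in polynomial time as a nonnegative rational combination of at most $k$ integer flows $f_j$, each with $\mfdr(f_j)\le k$ and with values of $O(k^5)$ bits.
\end{lemma}

\begin{proof}
Let $\Delta=(k+1)!$. Call an integer linear form on $\mathbb{R}^E$ \emph{short} if it involves at most $k+1$ edges and has $\ell_1$-norm at most $\Delta$.

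For the analysis, fix a minimum real decomposition. By Carath\'eodory's theorem, its paths are linearly independent. Let $X$ be the $0/1$ matrix having them as columns, and let $J$ be a set of at most $k$ edges whose rows form an invertible matrix $X_J$. A vector $g$ lies in the cone $\mathcal{K}$ generated by these paths iff
\[
X_J^{-1}g_J\ge0\qquad\text{and}\qquad g=XX_J^{-1}g_J .
\]
Multiply these conditions by $|\det X_J|$. By Cramer's rule, the coefficients become minors of $X$ up to sign, and so have absolute value at most $k!$. Hence $\mathcal{K}$ is defined by the nonnegativity of some short forms. Similarly, any $k+1$ rows of $X$ have a nontrivial integer dependency of $\ell_1$-norm at most $\Delta$. The same dependency holds among the corresponding $k+1$ values of $f$.

\paragraph{Reducing the dimension.}
A \emph{relation} on a set $I$ of edges is a nonzero integer vector orthogonal to $f_I$, and we measure it in the $\ell_1$-norm. Let $\Delta_j=2^{k(k+1-j)}\Delta$. Starting with $I=\emptyset$, we scan the edges, maintaining that $I$ has no relation of norm at most $\Delta_{|I|}$. Since $\Delta_{k+1}=\Delta$, this invariant keeps $|I|\le k$.

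To process an edge $e$ when $|I|=j$, compute a basis of the lattice of integer vectors orthogonal to $f_{I\cup\{e\}}$, using the Hermite normal form. If the lattice is nonzero, lattice reduction finds a relation whose norm is within a factor $\sqrt{k+1}\,2^{(k-1)/2}\le2^k$ of the minimum. If we find a relation of norm at most $\Delta_j$, we record it. By the invariant, its coefficient at $e$ is nonzero. Otherwise, $I\cup\{e\}$ has no relation of norm at most $\Delta_j/2^k=\Delta_{j+1}$, and we add $e$ to $I$.

In the end, for every edge we know an expression $f(e)=(\beta_e\cdot f_I)/d_e$, where $\beta_e$ is an integer vector, $d_e$ is a positive integer, and $\|\beta_e\|_1,d_e\le\Delta_0=2^{O(k^2)}$. For $e\in I$ we take the trivial expression. These expressions define a linear map $\Lambda:\mathbb{Q}^I\to\mathbb{Q}^E$ with $\Lambda(f_I)=f$.

\paragraph{Splitting the flow.}
Let $H=\Delta\Delta_0^{k+1}+1=2^{O(k^3)}$. Composing a short form with $\Lambda$ and clearing denominators gives an integer form of $\ell_1$-norm less than $H$. Apply Lemma~\ref{lem:ft} to $f_I$ and $H$. Then $f$ is a nonnegative combination of at most $k$ vectors $\Lambda(x_j)$, and every short form that is nonnegative on $f$ is nonnegative on each of them. Since $f\in\mathcal{K}$, all of them lie in $\mathcal{K}$. So each is a flow with a real decomposition of size at most $k$.

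Let $f_j$ be $\Lambda(x_j)$ multiplied by the least common denominator of its entries. As $g=XX_J^{-1}g_J$ holds on $\mathcal{K}$, this denominator divides $|\det X_J|\prod_{e\in J}d_e=2^{O(k^3)}$. The entries of $x_j$ have $O(k^5)$ bits, and hence so do those of $f_j$.\qed
\end{proof}

Together, Lemmas~\ref{lem:scale} and~\ref{lem:split} give our second result.

\approximation*

\begin{proof}
Suppose first that $k$ is known. Lemma~\ref{lem:scale} gives the first bound. For the second, apply Lemma~\ref{lem:scale} to each nonzero flow $f_j$ of Lemma~\ref{lem:split}. This decomposes $f$ into $O(k\cdot k^2\cdot k^5)$ paths with rational weights, and (F3) makes the weights integers.

As $k$ is unknown, we run both algorithms for each guess in $\{1,\dots,m\}$. We abandon a run if $|I|$ exceeds the guess or some $f_j$ is not a flow. Every run takes polynomial time. We return the smallest decomposition found, including the one of size at most $m$ from (F2). The ratio is then $O(\min\{k(1+\log\|f\|),\,k^7,\,m/k\})$. Balancing the last term against each of the others gives the claim.\qed
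\end{proof}

\section{Consequences for Safety and Matrix Decompositions}

In this section, $f$ is the flow satisfying~\eqref{eq:gap}, and $F=|f|=O(M^2)$. We assume that $\nu$ is large.

\subsection{Safe Paths}

We append gadgets, each containing a path that can be avoided at no extra cost if the decomposition already has many paths of a suitable weight.

\safety*

\begin{proof}
In every integer decomposition of $f$, all weights are at most $W$. Moreover, the unit edges entering the first copy require $DW\ge3W$ distinct paths of weight $1$, which we call \emph{unit paths}.

Let $Q=\lfloor CM/(2+2\log W)\rfloor$, so that $3\le Q\le F$. For each power of two $\omega\le W$ with $Q\omega\le F$, we append a gadget in series after the current sink. It has a chain of $Q\omega$ consecutive \emph{links}. Each link consists of a \emph{main} edge of flow $(Q-2)\omega$ and a parallel \emph{side} edge of flow $2\omega$. If $F>Q\omega$, a \emph{bypass} edge of flow $F-Q\omega$ joins the first vertex of the chain to the last. Let $P_\omega$ be the path formed by the main edges, and let $f'$ be the final flow. Its graph has $m'=O(M^2+F)=O(C^{58})$ edges.

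We first show how to extend an integer decomposition of $f$ through the gadget for $\omega$ without adding paths. Let $\mathcal{X}$ be any subfamily that contains all unit paths and has total weight at least $Q\omega$. We choose $\mathcal{Y}\subseteq\mathcal{X}$ as follows. Start with $2\omega$ unit paths, and set aside $W$ further unit paths. Add the remaining members of $\mathcal{X}$ until they run out, or the next one would raise the total above $Q\omega$. In both cases the total is at least $Q\omega-W$, so we can complete it to exactly $Q\omega$ using the paths set aside.

Route $\mathcal{Y}$ through the chain, and all other paths through the bypass. In each link, $2\omega$ unit paths of $\mathcal{Y}$ can take the side edge, while the rest take the main edge. Since $\mathcal{X}$ may be the entire decomposition, every integer decomposition of $f$ extends to one of $f'$. Conversely, a decomposition of $f'$ restricts to one of $f$. Hence $\mfd(f')=\mfd(f)$.

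If all weights in $\mathcal{X}$ are less than $2\omega$, the extension can also avoid $P_\omega$. Indeed, $|\mathcal{Y}|\le Q\omega$, so each member of $\mathcal{Y}$ can be given its own link. There it takes the side edge, together with enough other unit paths of $\mathcal{Y}$ to fill that edge.

Suppose there is no exact cover. A minimum integer decomposition of $f$ has more than $CM/2$ paths. So for some power of two $\omega\le W$, at least $Q$ of them have weights in $[\omega,2\omega)$. Then $Q\omega\le F$, and we may take $\mathcal{X}$ to be the paths of weight less than $2\omega$. Thus some minimum decomposition of $f'$ avoids $P_\omega$, and the algorithm must reject $P_\omega$.

Suppose there is an exact cover, and consider any gadget. If a decomposition of $f'$ avoids $P_\omega$, then every path through the chain uses a side edge, and has weight at most $2\omega$. There are therefore at least $Q/2=\Omega(CM/\log C)$ paths. This exceeds $(m')^{1/60}\mfd(f')=O(C^{29/30}M)$. So the algorithm must accept every $P_\omega$.

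Running the algorithm on all the paths $P_\omega$ thus decides \textsc{Exact Cover}.\qed
\end{proof}

\subsection{Birkhoff--von Neumann Decompositions}

We use the standard correspondence between paths in a DAG and cycle covers. Here it matters that~\eqref{eq:gap} holds for real weights.

\birkhoff*

\begin{proof}
Take the graph of $f$ with all edges subdivided, and merge $s$ and $t$ into one vertex $o$. Define a matrix $\Gamma$ indexed by the vertices. Set $\Gamma_{xy}=f(x,y)/F$ for each edge $(x,y)$. For $x\ne o$, set $\Gamma_{xx}=1-f_x/F$, where $f_x$ is the flow through $x$. All other entries are zero. By (F1) and the conservation of flow, $\Gamma$ is doubly stochastic.

A permutation supported on the positive entries of $\Gamma$ does not fix $o$. Each of its nontrivial cycles passes through $o$, because the original graph is acyclic. So it consists of one $s$-$t$ path, with all other vertices fixed. Consequently, a convex combination of permutation matrices equal to $\Gamma$ gives a decomposition of $f$, after multiplying the coefficients by $F$. Conversely, the weights of a decomposition of $f$ sum to $F$, and those of the paths avoiding $x$ sum to $F-f_x$. Dividing them by $F$ gives a convex combination equal to $\Gamma$.

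The optimum for $\Gamma$ is therefore $\mfdr(f)$. Since $\Gamma$ has order $n=O(C^{58})$, the gap~\eqref{eq:gap} exceeds $n^{1/60}$.\qed
\end{proof}

\section{Conclusion}

Assuming $\mathsf{P}\ne\mathsf{NP}$, the best ratio achievable in polynomial time for MFD on DAGs lies between $m^{1/60}$ and $O(m^{7/8})$, and it is $k^{\Theta(1)}$ in terms of the optimum $k$. Thus a polynomial loss in the worst case, previously known for greedy heuristics, is unavoidable for every efficient algorithm. The same barrier applies to safety. While the paths common to all decompositions are easy to recognize~\cite{Khan22}, no efficient safe algorithm can be complete even for the paths common to all $m^{1/60}$-approximate decompositions.

Our exponents do not match, and we have not optimized them. Finding the exact exponent remains open, already for polynomially bounded flows, where it lies between $1/60$ and $1/2$. Further, our hard instances are very large and say little about the splice graphs seen in practice. They show that subpolynomial guarantees need assumptions on the input, such as width-stability. It would be interesting to know whether planarity is enough, and whether series-parallel DAGs admit a constant ratio.

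\end{document}
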